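# A short proof of the incompressible limit for the Navier–Stokes system with growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vauchelet and Zatorska proved that weak solutions of the compressible Navier–Stokes system with pressure $\rho^\gamma$ and a growth term converge, as $\gamma\to\infty$, to a solution of a free boundary system. Their proof uses the weighted compactness method of Bresch and Jabin. We replace that method by a two-point identity, estimated with the Hölder and Sobolev inequalities, and a scalar Gronwall inequality for $\rho\log\rho$. No transported weights, maximal functions, singular integral estimates or div–curl lemma are needed.

## 1. The result

Fix $d\ge1$, $T>0$, and viscosities with $\mu>0$ and $\nu:=\mu+\xi>0$. Let $G(p)=G_0(P_M-p)=a-bp$, with $a,b>0$. On $Q=(0,T)\times\mathbb R^d$ consider

$$\partial_t\rho+\operatorname{div}m=\rho\,G(p),\qquad m=\rho u,\tag{1}$$

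$$\partial_tm+\operatorname{div}(m\otimes u)=\operatorname{div}S+m\,G(p),\qquad S=\mu\nabla u+(\xi\operatorname{div}u-p)\,\mathrm{Id}.\tag{2}$$

The initial data satisfy $0\le\rho^0\le1$, $\rho^0\in L^1$ and $|m^0|^2/\rho^0\in L^1$.

We write $Q_t=(0,t)\times\mathbb R^d$ and $\|\cdot\|_q$ for the norm of $L^q(\mathbb R^d)$. Unmarked integrals are over $\mathbb R^d$, and "loc" refers to the space variable only. Put
$$X=H^1(\mathbb R^d)\ \ (d\le2),\qquad X=\{u\in L^{2d/(d-2)}:\nabla u\in L^2\}\supset H^1(\mathbb R^d)\ \ (d\ge3).$$

A *weak solution with exponent $\gamma$* is a pair $(\rho,u)$ with the following properties.

- $0\le\rho\in C_w([0,T];L^\gamma)$, $u\in L^2(0,T;X)$ and $m\in C_w([0,T];L^{2\gamma/(\gamma+1)})$.
- With $p=\rho^\gamma$, equations (1)–(2) and the initial conditions hold against test functions in $C^1_c([0,T]\times\mathbb R^d)$, all terms being locally integrable.
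- For some constant $C_\gamma$ and a.e. $t$, the energy $\mathcal E=\int\big(\frac12\rho|u|^2+\frac{p}{\gamma-1}\big)$ satisfies

$$\mathcal E(t)+\int_{Q_t}\big(\mu|\nabla u|^2+\xi(\operatorname{div}u)^2\big)\le(\mathcal E(0)+C_\gamma t)e^{at}.\tag{3}$$

This class contains all weak solutions in the sense of [VZ, Definition 2.1].

**Theorem.** *Let $\gamma_n\to\infty$, let $(\rho_n,u_n)$ be weak solutions with exponents $\gamma_n$, and set $p_n=\rho_n^{\gamma_n}$. Along a subsequence,*
$$\rho_n\to\rho\ \text{ in }L^q(Q)\ \ (1\le q<\infty),\qquad u_n\rightharpoonup u\ \text{ in }L^2_tH^1_{\rm loc},\qquad p_n\rightharpoonup p\ \text{ in }L^2(Q).$$
*The limit solves (1)–(2) in the same weak sense, with the same data, and*
$$0\le\rho\le1,\qquad p\ge0,\qquad p(1-\rho)=0\quad\text{a.e.}$$
*Moreover $\rho_n(t)\to\rho(t)$ in $L^q(\mathbb R^d)$ for every $t\in[0,T]$. The velocity satisfies $\nabla u\in L^2(Q)$ and $\rho|u|^2\in L^\infty_tL^1_x$, and $u\in L^2(0,T;X)$ if $d\ge3$.*

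This is [VZ, Theorem 2.3], with one point of interpretation. Definition 2.2 of [VZ] lists $u\in L^2(0,T;W^{1,2}(\mathbb R^d))$ for the limit. The energy does not control $\|u_n\|_{L^2(Q)}$, and [VZ] derive no bound on it: they bound $\nabla u_n$ in $L^2(Q)$ and $u_n$ in $L^2_tL_x^{2d/(d-2)}$, and obtain a limit in $L^2_tH^1_{\rm loc}$. I read the clause in that sense. If $\|u_n\|_{L^2(Q)}$ is bounded, then $u\in L^2_tW^{1,2}(\mathbb R^d)$ by lower semicontinuity. I do not claim global square integrability of $u$ itself otherwise.

### Previous work

Without growth, the limit is due to Lions and Masmoudi [LM]. The underlying compactness method [L, F] combines the equation for $\rho\log\rho$ with weak continuity of the effective viscous flux $p-\nu\operatorname{div}u$. That weak continuity is usually proved with Riesz commutators or the div–curl lemma.

With growth, the only proof I know is that of Vauchelet and Zatorska [VZ]. They state that the classical method fails because of the growth term, and they adapt [BJ] instead. This requires weights transported by $u_n$ and damped by a maximal function, logarithmically averaged kernels, two substantial imported estimates (cited there as Lemmas 6.3 and 8.3 of [BJ]), and the removal of the weights.

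### What is new

1. **Growth does not obstruct the $\rho\log\rho$ argument in this limit.** The troublesome term $p_n\rho_n\log\rho_n$ is $O(1/\gamma_n)$ in $L^1_{\rm loc}$. Its counterpart for the weak limit has a favourable sign because $\rho\le1$.
2. **The required flux identity is elementary.** Test (2) with $\nabla W*\rho$, where $W$ is even. After symmetrization, the inertial and growth terms contain only differences $u(x)-u(y)$, and they are bounded by absolutely convergent integrals.

The functional in item 2 has the form of the interaction Morawetz functional of [CKSTT]. The use of $\rho\log\rho$ is Lions's. The idea of the pressure bound in Step 1 is from [VZ], and we reprove that bound.

Section 3 proves the theorem from the two bounds

$$\operatorname{ess\,sup}_t\mathcal E_n(t)+\|\nabla u_n\|_{L^2(Q)}\le C,\tag{E}$$

$$u_n\text{ is bounded in }L^2_tH^1_{\rm loc}.\tag{U}$$

Since $\|\operatorname{div}u\|_2\le\|\nabla u\|_2$ on $X$, (E) is immediate from (3) when $C_\gamma$ is independent of $\gamma$. For $d\ge3$, (U) then follows from Sobolev's inequality. This is the setting of the proof in [VZ], which computes the energy constant for smooth solutions and uses the exponent $2d/(d-2)$. Section 3 alone therefore replaces that proof. The appendices cover the remaining cases allowed by the statement: arbitrary constants $C_\gamma$, and $d=1,2$.

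## 2. Two standard tools

**(R) Renormalization** [DL]. Let $0\le\rho\in C_w([0,T];L^2_{\rm loc})$, $u\in L^2_tH^1_{\rm loc}$ and $\partial_t\rho+\operatorname{div}(\rho u)=f\in L^1_{\rm loc}$. If $\beta\in C^1([0,\infty))$ has bounded derivative and $\chi\in C_c^1(\mathbb R^d)$, then for every $t$,
$$\Big[\int\chi\beta(\rho)\Big]_0^t=\int_{Q_t}\beta(\rho)u\cdot\nabla\chi+\int_{Q_t}\chi\Big(\beta'(\rho)f-\big(\rho\beta'(\rho)-\beta(\rho)\big)\operatorname{div}u\Big).$$
This follows by mollifying in $x$ and using [DL, Lemma II.1].

**(AL) Aubin–Lions lemma** [S, Corollary 4]. Let $g_n\rightharpoonup g$ in $L^2_{\rm loc}$ and $\partial_tg_n=\operatorname{div}A_n+f_n$, with $A_n,f_n$ bounded in $L^1_{\rm loc}$. Then $g_n\to g$ in $L^2(0,T;H^{-1}(B))$ for every ball $B$. Hence $g_nv_n\to gv$ in distributions whenever $v_n\rightharpoonup v$ in $L^2_tH^1_{\rm loc}$.

We use cutoffs $\chi_R=\chi(\cdot/R)$, $R\ge1$, where $\chi$ is smooth, radially nonincreasing, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. We may assume $\gamma_n\ge4d$.

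## 3. Proof of the theorem

### Step 1. Bounds

We drop the index $n$ in this step. Constants do not depend on it.

*Mass.* Test (1) with $\phi^2$, where $\phi\in C_c^1(\mathbb R^d)$. Use $G\le a$ and $2|\phi\, m\cdot\nabla\phi|\le\rho\phi^2+\rho|u|^2|\nabla\phi|^2$. Gronwall's lemma gives
$$\int\rho(t)\phi^2\le e^{(a+1)T}\Big(\int\rho^0\phi^2+C\|\nabla\phi\|_\infty^2\Big).$$
Take $\phi=\chi_{R'}$, then $\phi=\chi_{R'}(1-\chi_R)$, and let $R'\to\infty$. We get $\|\rho(t)\|_1\le e^{(a+1)T}\|\rho^0\|_1$ and uniformly small tails. Also $\|\rho(t)\|_\gamma\le(C\gamma)^{1/\gamma}\le C$ by (E). Hölder's inequality and weak continuity now give, for every $t$,

$$\|\rho(t)\|_q\le C\ \ (1\le q\le\gamma),\qquad\|m(t)\|_1+\|m(t)\|_{3/2}\le C,\tag{4}$$

$$\lim_{R\to\infty}\ \sup_{n,t}\int_{|x|>R}(\rho_n+\rho_n^2)=0.\tag{5}$$

*Pressure.* For $k\ge1$ let $\beta(s)=\int_0^s\min(\sigma,k)^{\gamma-1}d\sigma$ and $\pi=\rho\beta'(\rho)$. Then $0\le\beta(\rho)\le\pi\le\min(p,k^{\gamma-1}\rho)$, so $\pi\in L^2(Q)$. Apply (R) with $\chi_R$ and let $R\to\infty$:

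$$\Big[\int\beta(\rho)\Big]_0^t+\int_{Q_t}(\pi-\beta(\rho))\operatorname{div}u+b\int_{Q_t}\pi p=a\int_{Q_t}\pi.\tag{6}$$

We have $\beta(\rho^0)\le\rho^0$. Considering $\rho\le1$ and $\rho>1$ separately, we also have $\pi\le\rho+\sqrt\rho\,\pi$. Thus $b\|\pi\|_{L^2(Q)}^2\le C+C\|\pi\|_{L^2(Q)}$. Letting $k\to\infty$,

$$\|p\|_{L^2(Q)}\le C.\tag{7}$$

*Test functions.* For each fixed $n$ we now know that $S,m\in L^2(Q)$, that $\rho,m,\rho|u|^2\in L^\infty_tL^1_x$, and that $\rho G(p),mG(p)\in L^1(Q)$. Call a vector field $\psi$ *admissible* if
$$\psi,\nabla\psi\in L^\infty(Q),\qquad\partial_t\psi\in L^2_tL^\infty_x,\qquad\nabla\psi,\ \frac{\psi}{1+|x|}\in L^2(Q).$$
By mollification and cutoff, (2) may be tested with such a $\psi$, and (1) with $|\psi|^2$, on any interval $[0,t]$.

### Step 2. Weak limits

For $\phi\in C_c^\infty(\mathbb R^d)$, the functions $t\mapsto\int\rho_n\phi$ are bounded in $H^1(0,T)$, by (1), (4) and (7). Arzelà–Ascoli gives a subsequence with $\rho_n\to\rho$ in $C_w([0,T];L^2)$. By (5), $\int\rho_n(t)\to\int\rho(t)$ uniformly in $t$. Bernoulli's inequality gives $\rho_n\le1+p_n/\gamma_n$, so $0\le\rho\le1$.

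By (7) and (U), we may also assume that $p_n\rightharpoonup p\ge0$ and $\nabla u_n\rightharpoonup\nabla u$ in $L^2(Q)$, and that $u_n\rightharpoonup u$ in $L^2_tH^1_{\rm loc}$.

By Sobolev's inequality and (4), $m_n$ is bounded in $L^2_{\rm loc}$, and $\rho_n|u_n|^2$ is bounded in $L^1_tL^{s_0}_{\rm loc}$ for some $s_0>1$. Interpolation with (E) bounds $\rho_n|u_n|^2$ in space-time $L^{s_1}_{\rm loc}$, where $s_1=2-1/s_0>1$. Apply (AL) first to $\rho_n$ and then to $m_n$:

$$m_n\rightharpoonup m:=\rho u\ \text{ in }L^2_{\rm loc},\qquad m_n\otimes u_n\rightharpoonup m\otimes u\ \text{ in }L^{s_1}_{\rm loc}.\tag{8}$$

In particular $\rho|u|^2\in L^\infty_tL^1_x$.

Both $p_n|\rho_n-1|$ and $p_n\rho_n|\log\rho_n|$ are at most
$$\max(1,\rho_n)\,p_n|\log\rho_n|=\frac{\max(1,\rho_n)\,p_n|\log p_n|}{\gamma_n}\le\frac{1+p_n^2}{\gamma_n}.$$
Therefore

$$p_n(\rho_n-1)\to0\quad\text{and}\quad p_n\rho_n\log\rho_n\to0\quad\text{in }L^1_{\rm loc}.\tag{9}$$

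So we can pass to the limit in (1) before knowing any strong convergence:

$$\partial_t\rho+\operatorname{div}(\rho u)=a\rho-bp,\qquad\rho(0)=\rho^0.\tag{10}$$

### Step 3. The two-point identity

We prove that, for every $t$,

$$\liminf_n\int_{Q_t}\rho_n\operatorname{div}u_n\ge\int_{Q_t}\rho\operatorname{div}u.\tag{11}$$

We work with the $n$th solution and drop the index until (13). Put $F=p-\nu\operatorname{div}u$ and
$$\delta u=u(x)-u(y),\qquad d\sigma=\rho(x)\rho(y)\,dx\,dy.$$
Let $W$ be an even Schwartz function, and set
$$\psi=\nabla W*\rho,\qquad I(t)=\int m\cdot\psi=\frac12\iint\delta u\cdot\nabla W(x-y)\,d\sigma.$$
By (1), $\psi$ is admissible and
$$(\partial_t+u\cdot\nabla)\psi(x)=\int\Big(\nabla^2W(x-y)\,\delta u+\nabla W(x-y)\,G(p(y))\Big)\rho(y)\,dy.$$
Since $\psi$ is a gradient, integration by parts gives $-\int S:\nabla\psi=\int F\,(\Delta W*\rho)$. Test (2) with $\psi$ and symmetrize in $x,y$, using that $\nabla W$ is odd and $\nabla^2W$ is even. The result is

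$$I'=\int F\,(\Delta W*\rho)+\iint\Big(\tfrac12\,\delta u\cdot\nabla^2W(x-y)\,\delta u+G(p(x))\,\delta u\cdot\nabla W(x-y)\Big)d\sigma.\tag{12}$$

Let $\Gamma_s$ be the heat kernel, and choose $W=-\int_\varepsilon^h\Gamma_s\,ds$ with $0<\varepsilon<h\le1$. Then $\Delta W=\Gamma_\varepsilon-\Gamma_h$. By scaling,
$$\int\Big((1+|z|^{1/2})|\nabla W(z)|+|z||\nabla^2W(z)|\Big)dz\le C\int_0^h\frac{ds}{\sqrt s}\le C\sqrt h.$$
In particular $|I|\le\|m\|_{3/2}\|\nabla W\|_1\|\rho\|_3\le C\sqrt h$.

Put $\delta_zu=u-u(\cdot-z)$ and $r=2d/(d-1)$, with $r=\infty$ if $d=1$. The inequality $\|f\|_{d/(d-1)}\le C\|\nabla f\|_1$, applied to $f=|\delta_zu|^2$, gives
$$\|\delta_zu\|_r^2\le C\|\delta_zu\|_2\|\nabla\delta_zu\|_2\le C|z|\,\|\nabla u\|_2^2.$$
By (4), $\|\rho\,\rho(\cdot-z)\|_q\le C$ for $1\le q\le2d$. Since $\frac1d+\frac2r=1$ and $\frac12+\frac1{2d}+\frac1r=1$, Hölder's inequality gives
$$\int\rho\,\rho(\cdot-z)|\delta_zu|^2\le C|z|\,\|\nabla u\|_2^2,$$
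$$\int|G(p)|\,\rho\,\rho(\cdot-z)|\delta_zu|\le C|z|^{1/2}(1+\|p\|_2)\|\nabla u\|_2.$$
Hence the double integral in (12) is $O(\sqrt h)$ in $L^1(0,T)$. Integrate (12) in time and let $\varepsilon\to0$:

$$\Big|\int_{Q_t}F_n\,(\rho_n-\Gamma_h*\rho_n)\Big|\le C\sqrt h\qquad\text{for all }n,t.\tag{13}$$

For fixed $h$, the nonnegative functions $\Gamma_h*\rho_n$ are uniformly bounded and converge pointwise to $\Gamma_h*\rho$. Their integrals converge to that of $\Gamma_h*\rho$. So they converge in $L^1(Q)$, and hence in $L^2(Q)$. Let $n\to\infty$ and then $h\to0$ in (13):
$$\int_{Q_t}(p_n-\nu\operatorname{div}u_n)\rho_n\longrightarrow\int_{Q_t}(p-\nu\operatorname{div}u)\rho.$$
By (9) and nonnegativity, $\liminf\int_{Q_t}p_n\rho_n\ge\int_{Q_t}p\ge\int_{Q_t}p\rho$. Since $\nu>0$, (11) follows.

### Step 4. Strong convergence of the density

Let $\Phi(s)=s\log s-s$. Define $\beta_k$ by $\beta_k(0)=0$ and $\beta_k'(s)=\max(-k,\min(k,\log s))$. As $k\to\infty$, we have $\beta_k\to\Phi$ and $s\beta_k'-\beta_k\to s$, with
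$$|\beta_k'|\le|\log s|,\qquad 0\le s\beta_k'-\beta_k\le s.$$

Apply (R) with $\beta_k$ and $\chi_R$, both to (1) and to (10). In the second case discard the term $-bp\beta_k'(\rho)$, which is nonnegative because $\rho\le1$. Dominated convergence as $k\to\infty$ gives

$$\Big[\int\chi_R\Phi(\rho_n)\Big]_0^t\le\int_{Q_t}\Big(\chi_R(a-bp_n)\rho_n\log\rho_n-\rho_n\operatorname{div}u_n\Big)+\omega_R,\tag{14}$$

$$\Big[\int\chi_R\Phi(\rho)\Big]_0^t\ge\int_{Q_t}\Big(a\chi_R\,\rho\log\rho-\rho\operatorname{div}u\Big)-\omega_R.\tag{15}$$

Here $\omega_R$ is the supremum, over the pairs $(\rho_n,u_n)$ and $(\rho,u)$, of the cutoff error
$$\int_Q(1-\chi_R)\rho|\operatorname{div}u|+\int_Q|\Phi(\rho)||u||\nabla\chi_R|.$$

We check that $\omega_R\to0$. The first integral tends to zero uniformly by (5). For the second, note that $\Phi(s)^2/s\le C(s^{1-1/(2d)}+s^2)$. By Hölder's inequality, $\int_{|x|\le2R}\Phi(\rho)^2/\rho\le CR^{1/2}$. Cauchy–Schwarz and the kinetic energy bound then show that the second integral is at most $CR^{-3/4}$.

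Define the bounded measurable function
$$D_R(t)=\limsup_n\int\chi_R\big(\Phi(\rho_n(t))-\Phi(\rho(t))\big).$$
It is unchanged if $\Phi(s)$ is replaced by $s\log s$, since $\rho_n(t)\rightharpoonup\rho(t)$. Subtract (15) from (14), and use (9), (11) and Fatou's lemma:
$$D_R(t)\le a\int_0^tD_R+2\omega_R.$$
Therefore $D_R(t)\le2e^{aT}\omega_R$ for every $t$.

Since $\Phi''(s)=1/s$,
$$\frac{(\rho_n-\rho)^2}{4(\rho_n+\rho)}\le\Phi(\rho_n)+\Phi(\rho)-2\Phi\Big(\frac{\rho_n+\rho}2\Big).$$
The convex functional $f\mapsto\int\chi_R\Phi(f)$ is weakly lower semicontinuous. So, at each time $t$,
$$\limsup_n\int\chi_R\frac{(\rho_n-\rho)^2}{4(\rho_n+\rho)}\le D_R(t).$$
Cauchy–Schwarz and the mass bound give $\limsup_n\int\chi_R|\rho_n(t)-\rho(t)|\le C\sqrt{\omega_R}$. Letting $R\to\infty$ and using (5), we obtain $\rho_n(t)\to\rho(t)$ in $L^1(\mathbb R^d)$. By (4), interpolation and dominated convergence in time, the convergence holds in $L^q(\mathbb R^d)$ and in $L^q(Q)$ for all finite $q\ge1$.

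### Step 5. The limit equations

Now $\rho_np_n\rightharpoonup\rho p$, so (9) gives $p(1-\rho)=0$. Thus (10) is equation (1).

By (8) and Step 4, $|m_n|^2=\rho_n(m_n\cdot u_n)\rightharpoonup|m|^2$ in $L^1_{\rm loc}$. Hence $m_n\to m$ strongly in $L^2_{\rm loc}$, and $m_nG(p_n)\rightharpoonup mG(p)$ in $L^1_{\rm loc}$.

Every space-time integral in the weak form of (2) on $[0,t]$ therefore converges to the required limit. By (4), $m_n(t)$ then converges weakly in $L^{3/2}$ for each $t$, and the limit is a weakly continuous representative of $m$. This gives (2), including the terms at times $0$ and $T$. ∎

## Appendix A. The bound (E) for arbitrary constants $C_\gamma$

We show that every weak solution with $\gamma\ge4d$ obeys an energy bound depending only on the data. The regularization is a variant of Landes's [La]. For incompressible flow, the link between $L^2$ pressure and the energy balance is due to Kukavica [K].

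Step 1 applies to a single solution, with constants that may depend on $C_\gamma$. Its mass bound does not depend on $C_\gamma$.

**Truncation.** Fix $k>0$ and let $\Pi(\alpha)=k\alpha/\max(k,|\alpha|)$ be the projection onto the closed ball of radius $k$. Set $w=\Pi(u)$ and $\lambda=k+|u|$. We use the elementary inequalities

$$(u-w)\cdot(w-c)\ge0\ \text{ for }|c|\le k,\qquad(k+|\alpha|)\,|\Pi(\alpha)-\Pi(\alpha')|\le4k|\alpha-\alpha'|.\tag{16}$$

**Regularization in time.** For a.e. $x$, solve
$$\varepsilon\partial_tv=\lambda(v-w),\qquad v(T)=0.$$
In the time variable $\int_0^t\lambda$, the map $w\mapsto v$ is convolution with a one-sided exponential approximate identity. Hence $|v|\le k$, and $v\to w$ in $L^2_{\rm loc}$ as $\varepsilon\to0$. The map is also a contraction of $L^2(\lambda\,dt)$. Since $\lambda\ge k$, this gives

$$\varepsilon V'=\lambda V-Z,\quad V(T)=0\quad\Longrightarrow\quad k\|V\|_{L^2(0,T)}\le\|Z\|_{L^2(0,T)}.\tag{17}$$

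As $\lambda|w|\le4k|u|$, (17) yields $\|v(\cdot,x)\|_{L^2(0,T)}\le4\|u(\cdot,x)\|_{L^2(0,T)}$. So $v/(1+|x|)\in L^2(Q)$, using Hardy's inequality if $d\ge3$.

Next, for two points $x,y$,

$$\varepsilon\partial_tv(y)=\lambda(x)\big(v(y)-w(x)\big)+Z(x,y),\tag{18}$$

where
$$Z(x,y)=\lambda(x)\big(w(x)-w(y)\big)-\big(\lambda(x)-\lambda(y)\big)\big(v(y)-w(y)\big).$$
By (16), $|Z(x,y)|\le6k|u(x)-u(y)|$. Applying (17) to $V=v(x)-v(y)$ and taking difference quotients gives $\|\nabla v\|_{L^2(Q)}\le6\|\nabla u\|_{L^2(Q)}$.

**Regularization in space.** Let $\eta(z)=c_de^{-|z|}$ have integral one, let $\eta_\varepsilon=\varepsilon^{-d}\eta(\cdot/\varepsilon)$, and set $\psi=\eta_\varepsilon*v$. Then $\psi$ is admissible and $|\psi|\le k$. Also $\psi\to w$ in $L^2_{\rm loc}$ and $\nabla\psi\rightharpoonup\nabla w$ in $L^2(Q)$. Averaging (18) in $y$,
$$\partial_t\psi=\frac\lambda\varepsilon(\psi-w)+\zeta_\varepsilon,\qquad\zeta_\varepsilon(x)=\int\eta(z)\,\frac{Z(x,x-\varepsilon z)}{\varepsilon}\,dz.$$
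For fixed $z$, the last quotient has $L^2(Q)$ norm at most $6k|z|\|\nabla u\|_{L^2(Q)}$, and it tends to $\lambda\,(z\cdot\nabla)w$ in $L^1_{\rm loc}$. Since $\eta$ is even, $\zeta_\varepsilon\rightharpoonup0$ in $L^2(Q)$.

The function $y\mapsto(u-w)(x)\cdot(w(x)-v(y))$ is nonnegative by (16), and $|\nabla\eta_\varepsilon|=\eta_\varepsilon/\varepsilon$. Hence
$$\big|(u-w)\cdot(u\cdot\nabla)\psi\big|\le\frac\lambda\varepsilon\,(u-w)\cdot(w-\psi).$$
Write $\dot\psi=\partial_t\psi+(u\cdot\nabla)\psi$ and split $u-\psi=(u-w)+(w-\psi)$. We obtain
$$\rho(u-\psi)\cdot\dot\psi\le\rho(u-\psi)\cdot\zeta_\varepsilon+|m||w-\psi||\nabla\psi|.$$
The integral of the right side over $Q_t$ tends to zero. Indeed, dominated convergence gives $\rho(u-\psi)\to\rho(u-w)$ and $|m||w-\psi|\to0$ in $L^2(Q)$.

**The energy.** Put $e_\psi=m\cdot\psi-\frac12\rho|\psi|^2$. Test (2) with $\psi$ and (1) with $|\psi|^2/2$, and subtract:
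$$\Big[\int e_\psi\Big]_0^t+\int_{Q_t}S:\nabla\psi=\int_{Q_t}\Big(\rho(u-\psi)\cdot\dot\psi+G(p)e_\psi\Big).$$
Use $e_\psi(0)\le|m^0|^2/(2\rho^0)$ and let $\varepsilon\to0$ along a sequence for which $\psi\to w$ a.e. Then use $G(p)e_w\le ae_w$, valid since $e_w\ge0$, and let $k\to\infty$. For a.e. $t$,
$$\int\tfrac12\rho|u|^2(t)+\int_{Q_t}S:\nabla u\le\int\frac{|m^0|^2}{2\rho^0}+a\int_{Q_t}\tfrac12\rho|u|^2.$$
On the other hand, letting $k\to\infty$ in (6) gives
$$\Big[\int\frac p{\gamma-1}\Big]_0^t+\int_{Q_t}p\operatorname{div}u=\frac\gamma{\gamma-1}\int_{Q_t}pG(p).$$
Add these two relations. Since $G(p)\le0$ for $p\ge P_M$, we have $pG(p)\le a\max(1,P_M)\rho$. The mass bound and Gronwall's lemma then give (3) with a constant independent of $\gamma$. This proves (E). ∎

## Appendix B. The bound (U) for $d=1,2$

If $\rho^0=0$, then $\rho_n=0$ and $\operatorname{div}S_n=0$. Testing with $u_n(t)\in H^1$ gives $u_n=0$. Assume now that $\rho^0\ne0$.

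**Reduction to positivity of the mass.** Step 1 and the first paragraph of Step 2 did not use (U). They provide a subsequence, its limit $\rho$, and the continuous function $M(t)=\int\rho(t)$.

Suppose $M>0$ on $[0,\tau]$. By (5), $\int_B\rho_n(t)\ge c>0$ for all large balls $B$ centred at $0$, all large $n$ and all $t\le\tau$. By Poincaré's inequality, the mean $\bar u_n$ of $u_n$ over $B$ satisfies
$$c|\bar u_n|\le\|m_n\|_1+\|\rho_n\|_2\|u_n-\bar u_n\|_{L^2(B)}\le C_B(1+\|\nabla u_n\|_2).$$
So (U) holds on $[0,\tau]$ along the subsequence. It remains to show that $M$ has no zero in $[0,T]$.

Suppose $t_0>0$ is its first zero. Apply Section 3 on $[0,\tau]$ with $\tau\uparrow t_0$. A diagonal argument gives a solution $(\rho,u,p)$ of the limit system on $[0,t_0)$, with bounded kinetic energy and
$$g:=1+\|\nabla u\|_2^2+\|p\|_2^2\in L^1(0,t_0).$$

**A majorant of the mass.** Set $Y(t)=-\int_t^{t_0}\!\int\rho\operatorname{div}u$. Since $p(1-\rho)=0$, the term discarded in (15) vanishes. So (15) is an equality up to the cutoff error, on any interval $[t,\tau]$ with $\tau<t_0$. Use $-\Phi(\rho)\ge\rho$ and $\rho\log\rho\le0$, and let $\tau\uparrow t_0$ and then $R\to\infty$. This gives the first of the bounds

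$$0<M\le Y,\qquad|Y'|\le CM^{1/2}\|\nabla u\|_2\qquad\text{on }[0,t_0).\tag{19}$$

The second is Cauchy–Schwarz.

**The two-point identity again.** The limit has the integrability used to derive (12), so it satisfies (12). Take $h=1$. For $d\le2$ and $s\le1$,
$$|z||\nabla\Gamma_s|+|z|^2|\nabla^2\Gamma_s|\le C\frac{|z|^2}{s^2}e^{-|z|^2/(8s)},\qquad\|\nabla\Gamma_s*\rho\|_\infty\le\frac C{\sqrt s}\min\Big(1,\frac Ms\Big).$$
Integrating in $s$, we get $|z||\nabla W|+|z|^2|\nabla^2W|\le C$ and $\|\nabla W*\rho\|_\infty\le CM^{1/2}$, uniformly in $\varepsilon$. Also
$$\iint\frac{|\delta u|^2}{|x-y|^2}\,d\sigma\le2\int_{1/2}^1\iint|\nabla u(\theta x+(1-\theta)y)|^2\,d\sigma\,d\theta\le CM\|\nabla u\|_2^2,$$
where we used symmetry, bounded $\rho(x)$ by $1$, and integrated first in $x$.

Combine these estimates with Cauchy–Schwarz, $\|m\|_1\le CM^{1/2}$ and $\|\Gamma_1*\rho\|_2\le CM$. We obtain

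$$|I|\le CM,\qquad|I|\le CM^{3/2}\|\nabla u\|_2,\qquad\Big|I'-\int F\,(\Gamma_\varepsilon*\rho)\Big|\le CgM.\tag{20}$$

As $\varepsilon\to0$, $\nabla W$ converges in $L^1$, so $I$ converges uniformly. Its limit, still denoted $I$, is absolutely continuous and satisfies (20) with $\rho$ in place of $\Gamma_\varepsilon*\rho$. Since $\int F\rho\ge-\nu Y'$, we have $I'+\nu Y'\ge-CgM$. By (19) and (20),
$$\Big(\nu\log Y+\frac IY\Big)'=\frac{I'+\nu Y'}Y-\frac{IY'}{Y^2}\ge-Cg,\qquad\frac{|I|}Y\le C.$$
Thus $\log Y$ is bounded below on $[0,t_0)$. This contradicts $Y(t)\to0$ as $t\uparrow t_0$. ∎
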